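# A short proof of the existence of fronts in the quenched Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteiro and Yoshinaga's theorem gives a two-parameter family of stationary fronts joining rolls to zero in the Swift–Hohenberg equation with a parameter jump, and describes their Fourier structure. We give a short, self-contained proof of the whole theorem. A polynomial identity turns the equation exactly into a complex equation of second order. As a map from $H^1$ to $H^{-1}$, this is a regular perturbation of the Ginzburg–Landau equation, so one contraction gives both the front and its wavenumber.

## 1. Introduction

Let $\mu=1$ on $(-\infty,0]$ and $\mu=-1$ on $(0,\infty)$. We seek stationary solutions of
$$U_t=-(1+\partial_z^2)^2U+\delta^2\mu U-U^3 .$$
With $U(z)=u(x)$ and $x=\omega z$, the stationary equation is
$$Lu=\delta^2\mu u-u^3,\qquad L=(1+D^2)^2,\quad D=\omega\partial_x. \tag{1}$$
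When $\mu$ is replaced by $1$, it has the classical $2\pi$-periodic *rolls* [3, Ch. 17]
$$u_{\rm r}(x)=u_{\rm r}^{(\delta,\omega,\gamma)}(x)=\varepsilon\cos(x+\gamma)+\text{higher harmonics}.$$
Here $\varepsilon=\varepsilon(\delta,\omega)$ is the amplitude and $\gamma\in\mathbb T=\mathbb R/2\pi\mathbb Z$ is the phase. Their construction is recalled in §2.

**Theorem.** *Fix $0<\tau<1/2$. There are $\delta_*>0$ and a family of stationary solutions, indexed by $(\delta,\gamma)\in[0,\delta_*)\times\mathbb T$ and vanishing at $\delta=0$, of the form*
$$U(z)=u(\omega z),\qquad u(x)=v(x)+\chi(\varepsilon x)\,u_{\rm r}^{(\delta,\omega,\gamma)}(x), \tag{2}$$
*with the following properties.*

*(i) $U\in C^3(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$. Also $U(z)-u_{\rm r}(\omega z)\to0$ as $z\to-\infty$, and $U(z)\to0$ as $z\to+\infty$. The map $(\delta,\gamma)\mapsto U$ is continuous in the sup norm if and only if $\omega\equiv1$.*

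*(ii) $\omega=\sqrt{1+\delta\Omega}$, where $\Omega:[0,\delta_*)\times\mathbb T\to(-\frac13,\frac13)$ is continuous and vanishes at $\delta=0$. Moreover $\delta/4\le\varepsilon\le4\delta$.*

*(iii) $\chi$ is smooth, real and independent of $(\delta,\gamma)$. It tends to $1$ at $-\infty$ and to $0$ at $+\infty$ exponentially fast, and its first four derivatives decay exponentially.*

*(iv) $v=v_{\rm near}+v_{\rm far}\in H^4(\mathbb R)$, both terms are $2\pi$-periodic in $\gamma$, and*
$$v_{\rm near}(x)=\varepsilon e^{ix}g_{+1}(\varepsilon x)+\varepsilon e^{-ix}g_{-1}(\varepsilon x),\qquad \operatorname{supp}\widehat v_{\rm near}\subset\{\xi:\ ||\xi|-1|\le\varepsilon^\tau\},$$
$$\|v_{\rm near}\|_{H^4}=O(\varepsilon^{1/2}),\qquad \|v_{\rm far}\|_{H^4}=O(\varepsilon^{5/2-2\tau}),$$
*with band-limited $g_{\pm1}$. Finally, $v_{\rm far}$ is a function of $(v_{\rm near},\delta,\omega)$.*

### Earlier proofs

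For $\tau<1/16$ this is the main theorem of Monteiro and Yoshinaga [1]. Their argument uses a Lyapunov–Schmidt reduction in Fourier space, two-scale estimates based on Poisson summation, a specially chosen $\chi$, and three successive contractions.

The simplest earlier construction of these fronts known to me is that of Scheel and Weinburd [2], which is also the one quoted in the recent paper [4]. They prove existence and the expansion $\omega=1+\frac{\delta^2}{16}\cos2\gamma+O(\delta^3)$, but not (iv). Their proof uses normal forms on both sides of the jump and the transition map between them. It also needs persistence of invariant manifolds and foliations under rapidly oscillating perturbations, and a transversality computation with a family of complex Ginzburg–Landau defects.

### What is new

The contribution of this paper is the proof. Existence takes three steps.

1. Equation (1) is *exactly* equivalent to a second-order amplitude equation (§2).
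2. Its formal limit has an explicit real front, and the linearization there is easily inverted (§3).
3. The difference between the equation and its limit is $O(\delta)$ from $H^1$ to $H^{-1}$, by one integration by parts (§4).

The jump needs no separate treatment, and there are no normal forms or invariant manifolds. The Fourier decomposition (iv) is read off afterwards. We use no result of [1] or [2]. The tools are the implicit function theorem, the contraction principle, Lax–Milgram, and the standard inequalities of Young, Sobolev and Plancherel. Section 6, which is not needed for the theorem, recovers the Scheel–Weinburd expansion in a few lines.

Several ingredients are borrowed. The ansatz (2) and the energy identity of §6 appear in [1]. The limiting front appears in [2], and our variable $W$ is a multiple of the first Jordan coordinate used there. Using exponential weights, with the wavenumber as an unknown that compensates for a cokernel, is the far-field/core method of [5, 6]. That oscillating terms are small in a weak norm is a standard idea in averaging and homogenization.

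**Conventions.** Fix any smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-3]$ and $\chi=0$ on $[-2,\infty)$. This settles (iii). Constants $C$ do not depend on $\delta$ or $\gamma$. We write $\widehat v(\xi)=\int v\,e^{-i\xi x}dx$.

## 2. An exact amplitude equation

Put
$$c=\tfrac2{\sqrt3},\qquad h=\tfrac\delta2,\qquad \omega=1+hk,\qquad X=hx,\qquad \theta=x+\gamma=\tfrac Xh+\gamma,$$
where $k$ is a small real unknown. Then $\omega^2=1+\delta\Omega$ with $\Omega=k+hk^2/2$. For $u=c\delta w$, equation (1) becomes
$$Lw=4h^2\big(\mu w-\tfrac43w^3\big). \tag{3}$$

**Rolls.** Take $\mu=1$ and $w=r(\theta)=a\cos\theta+h^2\phi(\theta)$, where $\phi$ is even, $2\pi$-periodic and orthogonal to $\cos\theta$. After division by $4h^2$, equation (3) reads
$$\Omega^2a\cos\theta+\tfrac14L\phi-r+\tfrac43r^3=0 .$$
At $h=0$ it is solved by $a=a_0:=\sqrt{1-k^2}$ and $\phi=-\frac1{48}a_0^3\cos3\theta$. At $h=k=0$ its derivative in $(a,\phi)$ is
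$$(\dot a,\dot\phi)\mapsto\dot a\,(2\cos\theta+\cos3\theta)+\tfrac14(1+\partial_\theta^2)^2\dot\phi .$$
With $\dot\phi$ in $C^4$, this is an isomorphism onto the even continuous periodic functions. The implicit function theorem gives $a$ and $\phi$, smooth in $(h,k)$ near $0$. By the equation, $\phi$ is jointly smooth in $(\theta,h,k)$. The rolls are $u_{\rm r}=c\delta\,r(\theta)$, and $\varepsilon=c\delta a$.

**Halving the order.** Multiplying out shows that
$$T:=-\big(1+\tfrac i2D\big)(D+i)^2=1-\tfrac i2(D^3+3D).$$
In particular $\operatorname{Re}Tw=w$ for real $w$.

**Lemma 1.** *Let $f$ be a real distribution. If*
$$(D-i)^2W+\big(1+\tfrac i2D\big)f=0, \tag{4}$$
*then $w=\operatorname{Re}W$ solves $Lw=f$. Conversely, if $w$ is real and $Lw=f$, then $W=Tw$ solves (4).*

*Proof.* Applying $(D+i)^2$ to (4) gives $LW=Tf$. Take real parts. Conversely, $(D-i)^2Tw=-(1+\frac i2D)Lw$. ∎

Write $W=e^{i\theta}A(X)$ and $P=\omega\partial_X+ik$. Then $(D-i)W=he^{i\theta}PA$, and $1+\frac i2D=\frac12\big(1+i(D-i)\big)$. By Lemma 1, $w=\operatorname{Re}(e^{i\theta}A)$ solves (3) whenever
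$$\boxed{\,P^2A+(1+ihP)N(A)=0.\,} \tag{5}$$
Here $N(A)=2e^{-i\theta}(\mu w-\frac43w^3)$, that is,
$$N(A)=(\mu-|A|^2)A+e^{-2i\theta}(\mu-|A|^2)\bar A-\tfrac13e^{2i\theta}A^3-\tfrac13e^{-4i\theta}\bar A^3=:\sum_me^{im\theta}N_m(A).$$

By the converse part of Lemma 1, the amplitude of the rolls, $R=e^{-i\theta}Tr$, solves (5) on $X<0$. Since $T\cos\theta=e^{i\theta}-\frac i2(\omega-1)^2(\omega+2)\sin\theta$, we have
$$R=a+h^2S(\theta,h,k),\qquad S\text{ smooth and $2\pi$-periodic in }\theta. \tag{6}$$

## 3. The limiting front

In §§3–4, primes and $\partial$ denote derivatives in $X$. Setting $h=0$ in (5) and dropping the oscillating terms gives the Ginzburg–Landau equation
$$(\partial+ik)^2A+(\mu-|A|^2)A=0. \tag{7}$$
Define $Q$ by $Q(0)=\frac12$ and
$$Q'=-\frac{1-Q^2}{\sqrt2}\quad(X\le0),\qquad Q'=-Q\sqrt{1+Q^2/2}\quad(X\ge0).$$
Both formulas give $Q'(0)=-3/(4\sqrt2)$. Differentiating them gives $Q''+\mu Q-Q^3=0$, so $Q$ solves (7) with $k=0$. They also show that $Q$ decreases from $1$ to $0$, with
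$$|Q-\mathbf 1_{X<0}|\le\tfrac12e^{-|X|},\qquad |Q'|\le Ce^{-|X|}. \tag{8}$$
The function $b=-Q'/Q$ is positive, bounded and Lipschitz, and $b\ge1$ for $X\ge0$. Since $b'-b^2=\mu-Q^2$,
$$K_1:=\partial^2+\mu-Q^2=(\partial-b)(\partial+b). \tag{9}$$
Put also $K_3=\partial^2+\mu-3Q^2$.

Let $\rho=e^{|X|/4}$. We use the weighted versions of $L^2$, $H^1$ and $H^{-1}$:
$$E_0=\{f:\rho f\in L^2\},\qquad E_1=\{g:g,g'\in E_0\},\qquad E_{-1}=\{f_0+f_1':f_0,f_1\in E_0\}.$$
The norm on $E_{-1}$ is the infimum of $\|f_0\|_{E_0}+\|f_1\|_{E_0}$. Elements are complex valued, but we regard these as real Banach spaces. Since $\|\rho g\|_\infty\le C\|g\|_{E_1}$, the space $E_1$ is an algebra. It is also stable under multiplication by $W^{1,\infty}$.

**Lemma 2.** *The linearization of (7) at $(A,k)=(Q,0)$,*
$$\Lambda(p+iq,k)=K_3p+i\,(K_1q+2kQ')\qquad(p,q\text{ real}),$$
*is an isomorphism $E_1\times\mathbb R\to E_{-1}$.*

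*Proof.* The map is bounded, so it suffices to show that its real and imaginary parts are bijective.

*Real part.* Write $p=\varphi/\rho$ and test $-K_3p=f$ against $\rho\psi$, with $\varphi,\psi\in H^1$. The right side is a bounded functional of $\psi$. The left side is a bounded bilinear form, whose value at $\psi=\varphi$ is, by (9),
$$\int\Big[\varphi'^2+\big(3Q^2-\mu-\tfrac1{16}\big)\varphi^2\Big]=\frac12\int(\varphi'+b\varphi)^2+\frac12\int\Big[\varphi'^2+\big(5Q^2-\mu-\tfrac18\big)\varphi^2\Big].$$
We have $5Q^2-\mu\ge\frac14$, because $Q\ge\frac12$ where $\mu=1$. So the form is coercive, and $K_3:E_1\to E_{-1}$ is invertible by Lax–Milgram.

*Imaginary part.* Since $(\partial-b)Q=2Q'$, the equation $K_1q+2kQ'=f$ reads
$$(\partial-b)\,(q'+bq+kQ)=f. \tag{10}$$
If $f=0$, then $q'+bq+kQ$ is a multiple of $1/Q$ lying in $L^2(0,\infty)$, so it vanishes. As $Q\notin L^2(\mathbb R)$, this forces $k=0$. Then $q$ is a multiple of $Q$, so $q=0$.

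For surjectivity we may assume $f\in E_0$, because $f-K_1K_3^{-1}f=-2Q^2K_3^{-1}f\in E_0$ for every $f\in E_{-1}$. Then (10) is solved by
$$k=-\int_{\mathbb R}Qf,\qquad s=-kQ-\frac1Q\int_X^\infty Qf,\qquad q=Q\int_{-\infty}^X\frac sQ .$$
It remains to check that $q\in E_1$. For $X\le0$ we can write $s=k(Q^{-1}-Q)+Q^{-1}\int_{-\infty}^XQf$. Hence on both half-lines
$$|s(X)|\le C|k|e^{-|X|}+2\int_{|Y|\ge|X|}|f(Y)|\,dY,$$
and $s\in E_0$ by Young's convolution inequality. Next, $(\log(\rho Q))'=\frac14\operatorname{sgn}X-b\le-\frac14$, so
$$|\rho q|(X)\le\int_{-\infty}^Xe^{-(X-Y)/4}\,|\rho s|(Y)\,dY .$$
Young's inequality gives $q\in E_0$, and then $q'=s-bq\in E_0$. ∎

## 4. The contraction

Let $\zeta(X)=\chi(\varepsilon x)=\chi(2caX)$ and $\zeta_0(X)=\chi(2ca_0X)$. For $y=(g,k)\in E_1\times\mathbb R$, define

- $F_h(y,\gamma)$, for $h>0$, as the left side of (5) at $A=\zeta R+g$;
- $F_0(y)$ as the left side of (7) at $A=\zeta_0a_0+g$.

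Put $g_*=Q-\chi(2c\,\cdot)$, which lies in $E_1$ by (8), and $y_*=(g_*,0)$. Then $F_0(y_*)=0$. Let $B$ be a small closed ball about $y_*$.

**Lemma 3.** *For small $h\ge0$, the map $F_h:B\times\mathbb T\to E_{-1}$ is $C^1$, and $\|F_h-F_0\|_{C^1}\le Ch$. For fixed $y$, it is continuous in $(h,\gamma)$.*

*Proof.* Let $\sigma=e^{imX/h}$ or $\sigma=\mu e^{imX/h}$, with $m$ a nonzero integer. The primitive $\Sigma=\int_0^X\sigma$ satisfies $|\Sigma|\le2h$, and $\sigma f=(\Sigma f)'-\Sigma f'$. This gives the key estimate
$$\|\sigma f\|_{E_{-1}}\le Ch\,\|f\|_{E_1}. \tag{11}$$

On the support of $\zeta$, the function $R$ solves (5). Subtracting $\zeta$ times that equation gives
$$F_h=P^2g+\omega^2\zeta''R+\omega\zeta'\big(2PR+ihN(R)\big)+(1+ihP)M, \tag{12}$$
where
$$M=\sum_me^{im\theta}M_m,\qquad M_m=N_m(\zeta R+g)-\zeta N_m(R).$$

Write $O_1(h^j)$ for a $C^1$ function of $(y,\gamma)\in B\times\mathbb T$ whose $C^1$ norm is at most $Ch^j$. By the product rule, such bounds multiply under bounded multilinear maps. We have $P=\partial+ik+hk\,\partial$. By (6) and the smoothness of $a$,
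$$R=a_0+O_1(h)\ \text{ in }W^{1,\infty},\qquad \zeta=\zeta_0+O_1(h)\ \text{ in }W^{2,\infty}.$$
The functions $\zeta'$, $\zeta''$ and $\zeta^3-\zeta$ are supported in a fixed bounded interval $I$.

The linear part of $M_m$ is $\mu g$, $\mu\bar g$ or $0$. Its cubic part is a polynomial in $\zeta,R,\bar R,g,\bar g$ in which every term has a factor $g$, $\bar g$ or $\zeta^3-\zeta$. So the cubic part is $O_1(1)$ in $E_1$, and it changes by $O_1(h)$ when $(\zeta,R)$ is replaced by $(\zeta_0,a_0)$.

By (11), the terms $e^{im\theta}M_m$ with $m\ne0$ are therefore $O_1(h)$ in $E_{-1}$. So is $hPM$, since $M=O_1(1)$ in $E_0$. What remains of (12) is
$$F_h=(\partial+ik)^2g+a_0(\zeta_0''+2ik\zeta_0')+\big[N_0(\zeta_0a_0+g)-\zeta_0N_0(a_0)\big]+O_1(h).$$
The explicit terms are $C^1$ with values in $E_{-1}$. They sum to $F_0$, because $\zeta_0N_0(a_0)=k^2\zeta_0a_0$.

Finally, fix $y$. Formula (12) has the form $f_0+f_1'$, where $f_0$ and $f_1$ are pointwise continuous in $(h,\gamma)$ for $h>0$ and are bounded by $C(|g|+|g'|+\mathbf 1_I)$. Dominated convergence gives continuity for $h>0$. Continuity at $h=0$ follows from the estimate just proved. ∎

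Since $\partial_ka_0=0$ at $k=0$, the derivative of $F_0$ at $y_*$ is $\Lambda$. Consider
$$\Phi(y)=y-\Lambda^{-1}F_h(y,\gamma).$$
Shrink $B$ so that $\|\mathrm{Id}-\Lambda^{-1}dF_0\|\le\frac14$ on $B$. By Lemma 3, for small $h$ the map $\Phi$ is $\frac12$-Lipschitz on $B$ and moves $y_*$ by at most $Ch$. It is therefore a contraction of $B$.

Its fixed point $y=(g,k)$ is continuous in $(h,\gamma)\in[0,h_*)\times\mathbb T$, by the contraction principle with parameters. As $F_0$ does not depend on $\gamma$, Lemma 3 also gives $\|\partial_\gamma\Phi\|\le Ch$. Hence
$$\|g-g_*\|_{E_1}+|k|\le Ch,\qquad \|g(\gamma_1)-g(\gamma_2)\|_{E_1}\le Ch\,|\gamma_1-\gamma_2|. \tag{13}$$

## 5. Proof of the theorem

For $\delta=0$, take $U=v=0$. For $\delta>0$, the function $A=\zeta R+g$ solves (5), so $u=c\delta\operatorname{Re}(e^{i\theta}A)$ solves (1) in distributions. It has the form (2), with
$$v(x)=c\delta\operatorname{Re}\big(e^{i\theta}g(hx)\big),\qquad |v(x)|\le C\delta\,e^{-\delta|x|/8}. \tag{14}$$

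**Part (ii).** This follows from (13) and the continuity of $k$, since $\Omega=k+hk^2/2$ and $\varepsilon=c\delta a=c\delta(1+O(\delta))$.

**Part (iv): the decomposition.** Let $\Pi$ be the Fourier projection onto $||\xi|-1|>\varepsilon^\tau$. Set $v_{\rm far}=\Pi v$ and $v_{\rm near}=v-\Pi v$. Both are $2\pi$-periodic in $\gamma$, and $v_{\rm near}$ has the stated form with
$$\widehat g_{\pm1}(\xi)=\mathbf 1_{|\xi|\le\varepsilon^{\tau-1}}\,\widehat v(\pm1+\varepsilon\xi).$$
By (14), $\|v_{\rm near}\|_{H^4}\le C\|v\|_2\le C\varepsilon^{1/2}$.

Inserting (2) into (1) gives
$$Lv=G(v):=\delta^2\mu v-(v+\zeta u_{\rm r})^3+\zeta u_{\rm r}^3-[L,\zeta]u_{\rm r},\qquad \zeta=\chi(\varepsilon x).$$
The commutator term is $4(D\zeta)\,D(1+D^2)u_{\rm r}$ plus terms with at least two derivatives on $\zeta$. By the form of the rolls, $D(1+D^2)u_{\rm r}=O(\varepsilon^2)$. So $G(0)$ is $O(\varepsilon^3)$, and it is supported in an interval of length $1/\varepsilon$. Therefore
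$$\|G(0)\|_2\le C\varepsilon^{5/2},\qquad \|G(v_1)-G(v_2)\|_2\le C\big(\varepsilon+\|v_1\|_\infty+\|v_2\|_\infty\big)^2\|v_1-v_2\|_2. \tag{15}$$
With (14), this gives $\|G(v)\|_2\le C\varepsilon^{5/2}$.

At the far frequencies, for small $\delta$,
$$|1-\omega^2\xi^2|\ge|1-\xi^2|-\delta\xi^2\ge\tfrac14\varepsilon^\tau(1+\xi^2).$$
Thus $L^{-1}\Pi:L^2\to H^4$ has norm at most $C\varepsilon^{-2\tau}$. It follows that $v_{\rm far}=L^{-1}\Pi G(v)$ is $O(\varepsilon^{5/2-2\tau})$ in $H^4$.

**Part (iv): $v_{\rm near}$ determines $v_{\rm far}$.** By (15), on the ball $\|\psi\|_{H^4}\le\varepsilon^{1/2}$ the map
$$\psi\mapsto L^{-1}\Pi G(v_{\rm near}+\psi)$$
has size $O(\varepsilon^{3/2-2\tau})$ and Lipschitz constant $O(\varepsilon^{1-2\tau})$. As $\tau<\frac12$, it has exactly one fixed point there, namely $v_{\rm far}$. This expresses $v_{\rm far}$ through $(v_{\rm near},\delta,\omega,\gamma)$, which is the dependence constructed in [1, Prop. 3.1].

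The argument $\gamma$ can be dropped, because $v_{\rm near}$ and $\delta$ determine it. Indeed, by (14),
$$\widehat v_{\rm near}(1)=c\,e^{i\gamma}J(\gamma),\qquad J=\int\big(g+e^{-2i\theta}\bar g\big)\,dX .$$
By (13) and an integration by parts, $J=\int g_*+O(h)$, and $J$ has Lipschitz constant $O(h)$. By (8) and the choice of $\chi$, we have $\int g_*\ge\frac1c-\frac12>0$. So $\gamma\mapsto e^{i\gamma}J(\gamma)$ is injective on $\mathbb T$ for small $h$.

**Part (i).** Since $v\in H^4$, we have $U\in C^3$. Away from $0$, it solves a smooth ODE and so is smooth. The limits at $\pm\infty$ follow from (14).

The map $(\delta,\gamma)\mapsto u$ is continuous in the sup norm. At $\delta=0$ this holds because $|u|\le C\delta$. For $\delta>0$ it holds because $u$ is jointly continuous in $(x,\delta,\gamma)$, the rolls have fixed period, and (14) controls the tails. If $\omega\equiv1$, then $U=u$, so $U$ depends continuously on $(\delta,\gamma)$.

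Conversely, take two members of the family with $\delta_1,\delta_2>0$ and $\omega_1\ne\omega_2$. Both wavenumbers are near $1$, so $\omega_1\notin\omega_2\mathbb Z$. Hence
$$\|U_1-U_2\|_\infty\ge\lim_{\ell\to\infty}\Big|\frac1\ell\int_{-\ell}^0(U_1-U_2)\,e^{-i\omega_1z}dz\Big|=\frac{\varepsilon_1}2 .$$
So continuity in the sup norm forces $\omega$ to be locally constant, hence constant, on $(0,\delta_*)\times\mathbb T$. Letting $\delta\to0$ gives $\omega\equiv1$. The theorem is proved. ∎

## 6. Supplement: the selected wavenumber

The expansion of Scheel and Weinburd [2] follows quickly for the family just constructed.

**Corollary.** *Uniformly in $z$ and $\gamma$,*
$$U(z)=\frac{2\delta}{\sqrt3}\,Q\Big(\frac{\delta\omega z}2\Big)\cos(\omega z+\gamma)+O(\delta^2),\qquad \omega=1+\frac{\delta^2}{16}\cos2\gamma+O(\delta^3).$$
*In particular $\omega\not\equiv1$, so the family is not continuous in the sup norm.*

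*Proof.* By (6) and (13), $\|A-Q\|_\infty=O(\delta)$ and $\omega-1=O(\delta^2)$. This gives the first formula.

The energy
$$H=U_zU_{zzz}-\tfrac12U_{zz}^2+U_z^2+\tfrac12(1-\delta^2\mu)U^2+\tfrac14U^4$$
is constant on each half-line. Since $v\in H^4$, it equals $0$ on the right and the energy $H_{\rm r}$ of the roll on the left. Comparing the two at $z=0$ gives
$$H_{\rm r}=-\delta^2U(0)^2=-\delta^2\varepsilon^2\big(\tfrac14\cos^2\gamma+O(\delta)\big).$$
Now average $H$ over one period of the roll. Its higher harmonics are $O(\delta^3)$ and orthogonal to the first, so
$$H_{\rm r}=\tfrac14\varepsilon^2(1+2\omega^2-3\omega^4-\delta^2)+\tfrac3{32}\varepsilon^4+O(\delta^6)=\varepsilon^2\big(-2(\omega-1)-\tfrac18\delta^2+O(\delta^3)\big).$$
Equating the two expressions gives $2(\omega-1)=\frac18\delta^2(2\cos^2\gamma-1)+O(\delta^3)$. ∎
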